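\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness of heteroclinic connections]{Uniqueness of heteroclinic connections at every scale\\ for a nonlocal functional of oscillation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional energy obtained by adding a double well potential to the squared oscillation of a function on windows of length $2r$. Cesaroni, Dipierro, Novaga and Valdinoci proved that this energy has minimal heteroclinic connections, and left their uniqueness open.

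We show that, for the Allen--Cahn and the pendulum potentials, the minimal heteroclinic connection is unique up to translations for every $r>0$, and that it is an odd step function. The result covers a class of analytic potentials, for which we also find all the monotone heteroclinic solutions of the Euler--Lagrange equation. For general continuous potentials we characterize the minimizers and show that uniqueness can fail.

The proof counts the complex solutions of a lattice equation. It also shows that the standard map has exactly two monotone separatrix connections, both transversal, for every positive value of its parameter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The equation $\ddot q=W'(q)$, with $W$ a double well potential vanishing at $\pm1$, has a single increasing solution joining $-1$ to $1$, up to translations. The reason is conservation of energy, which reduces the problem to $\dot q=\sqrt{2W(q)}$. The two basic examples are the Allen--Cahn and the pendulum potentials
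\begin{equation}\label{models}
W(t)=\frac{(1-t^2)^2}{4}\qquad\text{and}\qquad W(t)=\frac{1+\cos(\pi t)}{\pi}.
\end{equation}

In \cite{CDNV}, Cesaroni, Dipierro, Novaga and Valdinoci replaced the derivative in the action functional by the oscillation at a fixed scale $r$. They constructed minimal heteroclinic connections, proved that these are monotone and solve a difference equation, and showed that at least one of them is a step function. They also found two different monotone solutions of the difference equation. Whether the \emph{minimizer} is unique is left open in \cite[Section 1.4]{CDNV}.

In this article we answer this question, in particular for both potentials in \eqref{models} and all $r>0$. The classical argument is not available, and there are further obstacles:
\begin{itemize}
\item the energy is not convex, and in general its minimizers are not unique;
\item for small $r$, the energies that have to be compared differ by an amount which is exponentially small in $1/r$;
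\item for intermediate $r$, there is no small parameter.
\end{itemize}
We avoid comparing energies altogether. Instead we extend the difference equation to complex values, and show that the number of solutions whose real part changes sign once does not depend on $r$.

\subsection{Main assumptions}
For $r>0$ and $u\in L^\infty_{\rm loc}(\R)$, let
\[
\cE_{(a,b)}(u):=\frac1{2r^2}\int_a^b\Big(\osc_{(x-r,x+r)}u\Big)^2dx+\int_a^bW(u(x))\,dx,
\qquad \cE:=\cE_{(-\infty,+\infty)},
\]
where $\osc_Iu:=\sup_Iu-\inf_Iu$. As in \cite{CDNV}, $u$ is a \emph{local minimizer} if $\cE_{(a,b)}(u)\le\cE_{(a,b)}(v)$ for all real $a<b$ and all $v\in L^\infty_{\rm loc}(\R)$ that agree with $u$ outside $[a+r,b-r]$. A \emph{minimal heteroclinic connection} is a local minimizer with
\begin{equation}\label{lim}
\lim_{x\to\pm\infty}u(x)=\pm1.
\end{equation}
Throughout the paper we suppose that
\begin{equation}\label{W}
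W\in C(\R),\qquad W\ge0,\qquad W(\pm1)=0,\qquad W>0\ \text{ in }(-1,1).
\end{equation}
This is weaker than the assumption of \cite{CDNV}, which also asks that $W$ be even in $[-1,1]$, with one local maximum there, and strictly monotone beyond each well.

For uniqueness we need more. We say that $W$ is \emph{$r$-admissible} if it satisfies \eqref{W} and the following holds. There is a bounded open convex set $\Omega\subset\C$, containing $[-1,1]$ and symmetric with respect to both axes, such that $W|_{\overline\Omega\cap\R}$ extends to an even holomorphic function near $\overline\Omega$, still called $W$, and
\begin{itemize}
\item[(A1)] the zeros of $W'$ in $\overline\Omega$ are $-1,0,1$, and they are simple;
\item[(A2)] $W''<0$ on $\overline\Omega\cap i\R$;
\item[(A3)] $\zeta+\frac{r^2}2W'(\zeta)\notin\overline\Omega$ for all $\zeta\in\partial\Omega$.
\end{itemize}
Conditions (A1) and (A3) make $\zeta+\frac{r^2}2W'(\zeta)$ a polynomial-like map of degree three, in the spirit of Douady and Hubbard \cite{DH}. They are easy to check in examples.

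\begin{proposition}[Admissible potentials]\label{examples}
The two potentials in \eqref{models} are $r$-admissible for every $r>0$. So is every potential $\sum_{j=1}^Nb_jW_{a_j}$, where
\[
W_a(t):=\frac{\sin a}{2}\,(t^2-1)+\frac{\cos(at)-\cos a}{a},
\]
$b_j>0$, $0<a_1<\dots<a_N\le\pi$ and $a_N<2a_1$.
\end{proposition}

\subsection{Existence and uniqueness of minimal heteroclinic connections}
For real sequences with $y_n\to\pm1$ as $n\to\pm\infty$, consider the lattice energy
\[
E(y):=\sum_{n\in\Z}\Big(\frac{(y_{n+1}-y_n)^2}{2r^2}+W(y_n)\Big).
\]
Let $m$ be its infimum and $\cM$ the set of its minimizers. To a function $u$ we associate the sequences $u[x]:=(u(x+2rn))_{n\in\Z}$, and to a sequence $y$ the step function $U_y(x):=y_{\lfloor x/(2r)\rfloor}$. Our first result extends the existence theorem \cite[Theorem 1.1]{CDNV} to all potentials in \eqref{W} and identifies all the minimizers.

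\begin{theorem}[Existence and characterization]\label{thm:char}
Assume \eqref{W}. Then $\cM\neq\varnothing$, and $U_y$ is a minimal heteroclinic connection for each $y\in\cM$. For $u\in L^\infty_{\rm loc}(\R)$ satisfying \eqref{lim}, the following are equivalent:
\begin{itemize}
\item[(i)] $u$ is a local minimizer;
\item[(ii)] $\cE(u)=2rm$;
\item[(iii)] $u$ is nondecreasing and $u[x]\in\cM$ for a.e.\ $x$.
\end{itemize}
The minimal heteroclinic connection is unique up to translations if and only if $\cM$ consists of the shifts of one sequence.
\end{theorem}

The proof is elementary. It develops the slicing argument of \cite[Section 4]{CDNV}, and the facts about $\cM$ that it uses are of a kind familiar from Aubry--Mather theory \cite{Ban}. The main result of the paper is the next one.

\begin{theorem}[Uniqueness]\label{thm:main}
Let $W$ be $r$-admissible. Then there is exactly one minimal heteroclinic connection, up to translations. It is the odd step function $U_z$, where $z$ is the strictly increasing sequence of Theorem~\ref{thm:lattice} below.

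In particular, this holds for the Allen--Cahn and the pendulum potentials and for every $r>0$.
\end{theorem}

\subsection{The lattice equation}
Write $\Delta u_n:=u_{n+1}-2u_n+u_{n-1}$. The critical points of $E$ solve
\begin{equation}\label{rec}
\Delta u_n=\kappa\,W'(u_n)\qquad\text{for all }n\in\Z,
\end{equation}
with $\kappa=r^2$. Let $W$ be $r$-admissible. We call \emph{kink} a solution $u:\Z\to\Omega$ of \eqref{rec}, possibly complex valued, for which there is $k\in\Z$ with
\begin{equation}\label{sign}
\Re u_n<0\ \text{ for }n<k,\qquad \Re u_n>0\ \text{ for }n>k.
\end{equation}
Nothing is required of $\Re u_k$. Every nondecreasing real solution with limits $\pm1$ is a kink, since a solution with two consecutive zeros vanishes identically.

A kink is \emph{nondegenerate} if the operator
\[
L\phi_n:=-\Delta\phi_n+\kappa W''(u_n)\phi_n
\]
has no nonzero null sequence that tends to zero at both ends. The \emph{Morse index} of a real kink is the number of negative eigenvalues of $L$ on $\ell^2(\Z)$.

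\begin{theorem}[Exactly two kinks]\label{thm:lattice}
Let $W$ be $r$-admissible and $\kappa=r^2$. Up to shifts, there are exactly two kinks, $w$ and $z$. They are real and nondegenerate, and they can be indexed so that
\begin{gather}
w_{-n}=-w_n,\qquad z_{-n-1}=-z_n,\label{sym}\\
-1<w_n<z_n<w_{n+1}<1\label{order}
\end{gather}
for all $n\in\Z$. Their Morse indices are $1$ and $0$, respectively. Moreover $m=E(z)<E(w)<+\infty$.
\end{theorem}

For the potentials in \eqref{models}, equation \eqref{rec} describes the equilibria of the discrete $\phi^4$ and Frenkel--Kontorova chains. There $w$ and $z$ are called the on-site and the inter-site kink, and $E(w)-E(z)$ is the Peierls--Nabarro barrier. The second case is the standard map.

\begin{corollary}[Transversality for the standard map]\label{cor:std}
For every $\lambda>0$, the map
\[
(\varphi,p)\mapsto(\varphi+p+\lambda\sin\varphi,\ p+\lambda\sin\varphi)
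\]
of $\R^2$ has exactly two orbits from $(0,0)$ to $(2\pi,0)$ along which $\varphi$ is nondecreasing. The unstable manifold of $(0,0)$ and the stable manifold of $(2\pi,0)$ meet transversally along both.
\end{corollary}

The existence of solutions with the symmetries \eqref{sym} is known, see \cite[Proposition 1.7]{CDNV} and \cite{QX}. To our knowledge, their uniqueness and nondegeneracy were available only in perturbative regimes. For large $r$, one can continue from the anti-integrable limit of Aubry and Abramovici \cite{AA}. For small $r$, the question is one of exponentially small splitting of separatrices. It was solved for the standard map by Gelfreich \cite{Gel}, following Lazutkin \cite{Laz}. In this regime, Baldom\'a, Gil-Rams and Mart\'in \cite{BGM} have recently obtained transversality for a wide class of maps, provided that a certain constant is not zero.

Ushiki's theorem \cite{Ush} holds for all $r$ and prevents the invariant manifolds of an entire map from coinciding, but it neither counts their intersections nor excludes tangencies. In the study of multi-kinks \cite{PKA}, the transversality of the inter-site kink is part of Hypothesis~1. Theorem~\ref{thm:lattice} verifies that hypothesis for both models and all couplings. On the other hand, unlike \cite{Gel}, it gives no estimate for the size of the splitting.

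The proof rests on one observation: if $u_n$ is purely imaginary, then \eqref{rec} gives $\Re u_{n-1}=-\Re u_{n+1}$. Together with a priori bounds, this makes condition \eqref{sign} both open and closed among complex solutions. Since zeros of holomorphic functions persist under perturbation, the number of kinks, counted with multiplicity, does not depend on $\kappa$. For large $\kappa$ this number is two, and the two symmetric solutions leave no room for another kink or for a multiple one. Sign changes are a classical tool for real orbits of twist maps \cite{Ang}, and contraction of the Poincar\'e metric, which we use for the a priori bounds, is classical for complex H\'enon maps \cite{HO}.

\subsection{Monotone solutions of the Euler--Lagrange equation}
By \cite[Theorem 1.4]{CDNV}, minimal heteroclinic connections solve
\begin{equation}\label{EL}
\frac{u(x+2r)-2u(x)+u(x-2r)}{r^2}=W'(u(x))\qquad\text{for a.e. }x\in\R.
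\end{equation}
Two monotone solutions are constructed in \cite[Corollary 1.8]{CDNV}. We can now list all of them. For $\theta\in[0,1]$ and $n\in\Z$, set
\[
V_\theta(x):=\begin{cases}w_n&\text{if }2rn\le x<2r(n+\theta),\\ z_n&\text{if }2r(n+\theta)\le x<2r(n+1).\end{cases}
\]

\begin{theorem}[Classification of monotone solutions]\label{thm:EL}
Let $W$ be $r$-admissible. The nondecreasing solutions of \eqref{EL} and \eqref{lim} are exactly the translates of the functions $V_\theta$, $\theta\in[0,1]$. None of them is continuous, and
\[
\cE(V_\theta)=2r\big(\theta E(w)+(1-\theta)E(z)\big)
\]
is strictly increasing in $\theta$.
\end{theorem}

\subsection{Lack of uniqueness for general potentials}
The assumptions of \cite{CDNV} do not imply uniqueness, and (A3) cannot be removed from Theorem~\ref{thm:main}.

\begin{proposition}[A continuum of minimizers]\label{counter}
For every $r>0$ there is an even potential $W$, satisfying the assumptions of \cite{CDNV}, and {\rm (A1)} and {\rm (A2)} for a suitable $\Omega$, with the following property. The function $\tanh x$ and all the step functions $\tanh\big(s+2r\lfloor x/(2r)\rfloor\big)$, $s\in[0,2r)$, are minimal heteroclinic connections.
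\end{proposition}

The example is the integrable map of McMillan \cite{McM}. See \cite{HPS} for lattice equations with such continuous families of stationary fronts.

\subsection*{Plan of the paper}
Section~\ref{sec:red} reduces the problem to the lattice and proves Theorem~\ref{thm:char}. Section~\ref{sec:est} contains the a priori estimates for complex kinks, and Section~\ref{sec:count} the proof of Theorem~\ref{thm:lattice}. Theorems~\ref{thm:main} and~\ref{thm:EL} and Corollary~\ref{cor:std} are deduced in Section~\ref{sec:cons}. Section~\ref{sec:ex} treats the examples.

\subsection*{Notation}
Functions that agree almost everywhere are identified, and their suprema, infima and limits are essential ones. A \emph{shift} of a sequence $(u_n)$ is a sequence $(u_{n+k})$, $k\in\Z$. We denote by $c_0$ the Banach space of complex sequences on $\Z$ that tend to zero at both ends. We denote by $X$ the affine space of complex sequences with $u_n\to\pm1$ as $n\to\pm\infty$. Both carry the uniform distance.

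\section{Reduction to the lattice, and proof of Theorem~\ref{thm:char}}\label{sec:red}

In this section we assume only \eqref{W}.

\begin{lemma}\label{lem:M}
The set $\cM$ is not empty. Its elements are nondecreasing, with values in $[-1,1]$.
\end{lemma}

\begin{proof}
Clearly $m<+\infty$. Let $y$ be a competitor of finite energy. Truncation at the levels $\pm1$ increases no term of $E$. If $y$ leaves $[-1,1]$, it strictly shortens some increment.

Suppose now that $|y|\le1$ and $y_{k+1}<y_k$ for some $k$. If $y_k=1$, we replace $y_n$ by $1$ for all $n>k$. If $y_k<1$, we take the first $l>k+1$ with $y_l\ge y_k$ and delete the entries $y_{k+1},\dots,y_{l-1}$. The new increment satisfies $0\le y_l-y_k<y_l-y_{l-1}$. In both cases the energy strictly decreases. This proves the second claim.

Replacing $y_n$ by $\sgn n$ for $|n|>N$ gives sequences whose energy tends to $E(y)$ as $N\to+\infty$. For such a sequence, each of the two operations above shortens the finite block between the initial run of $-1$'s and the final run of $1$'s. Finitely many operations therefore make it nondecreasing.

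Hence there is a minimizing sequence of nondecreasing competitors, which we shift so that $y_{-1}<0\le y_0$. A subsequence converges pointwise to a nondecreasing $y$, and by Fatou's lemma the sum defining $E(y)$ is at most $m$. The limits of $y$ at $\pm\infty$ are then zeros of $W$ in $[0,1]$ and $[-1,0]$, respectively. So they equal $\pm1$, and $y\in\cM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $u$ satisfy \eqref{lim}. If $x\pm r$ are Lebesgue points of $u$, then both values $u(x\pm r)$ lie between the infimum and the supremum of $u$ on $(x-r,x+r)$. Thus
\begin{equation}\label{oscineq}
|u(x+r)-u(x-r)|\le\osc_{(x-r,x+r)}u\qquad\text{for a.e. }x,
\end{equation}
with equality a.e.\ when $u$ is monotone. For a.e.\ $x$ the sequence $u[x]$ has limits $\pm1$, so that
\begin{equation}\label{slice}
\cE(u)\ge\int_0^{2r}E(u[x])\,dx\ge2rm.
\end{equation}
The first inequality is an equality for monotone $u$. This shows that (iii) implies (ii). By Lemma~\ref{lem:M}, it also shows that $\cE(U_y)=2rm$ for $y\in\cM$.

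Assume (ii). Then $u[x]\in\cM$ for a.e.\ $x$, and equality holds a.e.\ in \eqref{oscineq}. Since $u[x]$ is nondecreasing, we get $u(s)=\inf_{(s,s+2r)}u$ for a.e.\ $s$. Hence $u(\cdot+t)\ge u$ a.e., for a.e.\ $t\in(0,2r)$. The mollifications of $u$ are then nondecreasing, and (iii) follows.

Next, (ii) implies (i). Indeed, if $v=u$ outside $[a+r,b-r]$, the energy densities of $u$ and $v$ agree outside $(a,b)$, and $\cE(v)\ge2rm=\cE(u)$ by \eqref{slice}.

Assume (i), fix $y\in\cM$, and let $v$ be equal to $U_y$ in $[-R,R]$ and to $u$ elsewhere. For $|x|<R-r$ the energy densities of $v$ and $U_y$ agree. For $R-r<|x|<R+r$ the density of $v$ tends to zero uniformly as $R\to+\infty$, because $u$ and $U_y$ both satisfy \eqref{lim}. Thus
\[
\cE_{(-R-r,R+r)}(u)\le\cE_{(-R-r,R+r)}(v)\le2rm+o(1).
\]
Together with \eqref{slice}, this gives (ii).

It remains to prove the last claim. If $U_y$ and $U_{y'}$ are translates of each other, then $y'$ is a shift of $y$. So uniqueness forces $\cM$ to consist of the shifts of one sequence.

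Conversely, suppose that $\cM$ consists of the shifts of $y$, and let $u$ satisfy (iii). On a set of full measure, invariant under translation by $2r$, we have $u[x]=(y_{n+k(x)})_n$ for a unique integer $k(x)$. The function $k$ is nondecreasing, because $u$ and $y$ are nondecreasing and $y$ is not periodic. Also, $k(x+2r)=k(x)+1$. Hence $k(x)=\lfloor(x-x_0)/(2r)\rfloor$ a.e.\ for some $x_0$, that is, $u=U_y(\cdot-x_0)$.
\end{proof}

\section{A priori estimates for complex kinks}\label{sec:est}

In this section and the next, $W$ is $r$-admissible, $\kappa_0:=r^2$, and $\kappa$ ranges over $[\kappa_0,+\infty)$. We set
\[
F_\kappa(\zeta):=\zeta+\frac\kappa2W'(\zeta),\qquad D:=\Omega\cap\{\Re\zeta>0\},
\]
so that \eqref{rec} reads
\begin{equation}\label{mid}
F_\kappa(u_n)=\frac{u_{n-1}+u_{n+1}}2.
\end{equation}
The point $F_{\kappa_0}(\zeta)$ lies on the segment from $\zeta$ to $F_\kappa(\zeta)$. By (A3) and convexity,
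\begin{equation}\label{bdry}
F_\kappa(\partial\Omega)\cap\overline\Omega=\varnothing\qquad\text{for all }\kappa\ge\kappa_0.
\end{equation}

The function $W'$ is odd and commutes with complex conjugation, so it takes imaginary values on the imaginary axis. If $t+is\in\overline\Omega$, the segment from $is$ to $t+is$ lies in $\overline\Omega$, and $\Re W'(t+is)=\int_0^t\Re W''(t'+is)\,dt'$. By (A2), there are $M,c,\eta>0$ such that, for $\zeta\in\overline\Omega$,
\begin{equation}\label{realpart}
|\Re W'(\zeta)|\le M|\Re\zeta|,\qquad\text{and}\qquad \Re W'(\zeta)\le-c\Re\zeta\quad\text{if }0\le\Re\zeta\le\eta.
\end{equation}

By \eqref{W}, (A1) and (A2), we have $W''(1)=W''(-1)>0>W''(0)$. We fix closed discs $B_\sigma\subset\Omega$, centered at $\sigma\in\{-1,0,1\}$ and of radius less than $\min\{\eta,1/4\}$, so small that for $\zeta,\zeta'\in B_\sigma$
\begin{equation}\label{quot}
W'(\zeta)-W'(\zeta')=q\,(\zeta-\zeta')\qquad\text{with}\quad|q-W''(\sigma)|\le\tfrac12|W''(\sigma)|.
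\end{equation}
If $\zeta$ and $F_\kappa(\zeta)$ lie in $\overline\Omega$, then $|W'(\zeta)|\le2\operatorname{diam}(\Omega)/\kappa$. Thus (A1) and \eqref{realpart} give, for all large $\kappa$,
\begin{gather}
\zeta,\,F_\kappa(\zeta)\in\overline\Omega\quad\Longrightarrow\quad\zeta\in B_{-1}\cup B_0\cup B_1,\label{near}\\
\sgn\Re F_\kappa(\zeta)=-\sgn\Re\zeta\qquad\text{for all }\zeta\in B_0.\label{flip}
\end{gather}

\begin{lemma}\label{lem:psi}
For each $\kappa\ge\kappa_0$ and $\omega\in D$, the equation $F_\kappa(\zeta)=\omega$ has exactly one solution $\zeta=\psi_\kappa(\omega)$ in $D$. The map $\psi_\kappa:D\to D$ is holomorphic and is not an automorphism. Its derivative is continuous in $(\kappa,\omega)$.
\end{lemma}

\begin{proof}
We have $\partial D\subset\partial\Omega\cup i\R$, and $F_\kappa$ takes imaginary values on the imaginary axis. By \eqref{bdry}, $F_\kappa(\partial D)\cap D=\varnothing$. By the argument principle, the number of solutions in $D$, counted with multiplicity, is the same for all $(\kappa,\omega)\in[\kappa_0,+\infty)\times D$.

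Take $\omega=1$ and $\kappa$ large. By \eqref{near} and \eqref{flip}, every solution in $D$ lies in $B_1$. There \eqref{quot} gives $F_\kappa(\zeta)-1=(1+\kappa q/2)(\zeta-1)$ with $\Re q>0$. So the number is one. The regularity follows from the implicit function theorem. Finally, $\psi_\kappa(1)=1$ and $\psi_\kappa'(1)=(1+\kappa W''(1)/2)^{-1}\in(0,1)$, so $\psi_\kappa$ is not an automorphism.
\end{proof}

Let $d$ be the Poincar\'e distance of the bounded convex domain $D$. We shall use that
\begin{equation}\label{conv}
d\Big(\frac{a+b}2,\frac{a'+b'}2\Big)\le\max\{d(a,a'),d(b,b')\}\qquad\text{for all }a,a',b,b'\in D.
\end{equation}
To see this, let $t\in[0,1)$ be the point of the unit disc whose Poincar\'e distance from $0$ equals the right-hand side. There are holomorphic maps $f,g$ of the disc into $D$ with $f(0)=a$, $f(t)=a'$, $g(0)=b$, $g(t)=b'$. The Schwarz--Pick lemma for $(f+g)/2$ gives \eqref{conv}.

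We call \emph{tail} a sequence $(u_n)_{n\ge0}$ with $u_0\in\overline D$ such that, for all $n\ge1$, $u_n\in D$ and \eqref{mid} holds. The constant sequence $1$ is a tail.

\begin{lemma}\label{lem:tail}
Let $J\subset[\kappa_0,+\infty)$ be compact. There are a compact set $K\subset D$ and constants $C>0$, $\gamma\in(0,1)$ such that every tail, for every $\kappa\in J$, satisfies
\[
u_n\in K\qquad\text{and}\qquad|u_n-1|\le C\gamma^n\qquad\text{for all }n\ge1.
\]
Two tails with the same $\kappa$ and the same $u_0$ coincide.
\end{lemma}

\begin{proof}
\textbf{Step 1: tails stay away from $\partial D$.} Let $a_n:=\Re u_n$ and $\Lambda:=2+M\max J$. By \eqref{realpart},
\begin{equation}\label{growth}
a_{j+1}\le a_{j+1}+a_{j-1}\le\Lambda a_j\qquad\text{for }j\ge1.
\end{equation}
Fix $N\ge2$ with $2\cos(\pi/N)>2-\kappa_0c$, and let $n\ge1$. We claim that $a_j>\eta$ for some $j\in\{n,\dots,n+N\}$.

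If not, \eqref{realpart} gives $a_{j+1}+a_{j-1}\le(2-\kappa_0c)a_j$ for these $j$. Set $s_j:=\sin(\pi(j-n)/N)$, so that $s_n=s_{n+N}=0$ and $s_{j+1}+s_{j-1}=2\cos(\pi/N)s_j$. Summing over $n<j<n+N$ and using $a_n,a_{n+N}\ge0$, we find
\[
2\cos(\pi/N)\sum s_ja_j\le\sum s_j(a_{j+1}+a_{j-1})\le(2-\kappa_0c)\sum s_ja_j.
\]
This is impossible, since $\sum s_ja_j>0$.

The claim and \eqref{growth} give $a_n\ge\eta\Lambda^{-N}$ for all $n\ge1$. So $u_n$ belongs to the compact set
\[
K:=\big\{\zeta\in\overline\Omega:\ \Re\zeta\ge\eta\Lambda^{-N},\ F_\kappa(\zeta)\in\overline\Omega\text{ for some }\kappa\in J\big\},
\]
which is contained in $D$ by \eqref{bdry}.

\smallskip
\textbf{Step 2: contraction.} By convexity, $\frac12(\overline D+K)$ is a compact subset of $D$. Let $B$ be a closed Poincar\'e disc containing it. By Lemma~\ref{lem:psi} and the Schwarz--Pick lemma, the norm of $\psi_\kappa'$ in the Poincar\'e metric is at most some $\gamma<1$ on $B$, for all $\kappa\in J$. Since $B$ is geodesically convex, $\psi_\kappa$ is $\gamma$-Lipschitz on $B$ with respect to $d$.

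Let $u,v$ be tails for the same $\kappa$, and let $\delta_n:=d(u_n,v_n)$ for $n\ge1$. These numbers are bounded by the $d$-diameter of $K$. We have $u_n=\psi_\kappa\big(\frac12(u_{n-1}+u_{n+1})\big)$, with argument in $B$, and similarly for $v$. By \eqref{conv},
\[
\delta_n\le\gamma\max\{\delta_{n-1},\delta_{n+1}\}\qquad\text{for }n\ge2.
\]
Taking the supremum over $n>j$, we obtain
\begin{equation}\label{contr}
\sup_{n>j}\delta_n\le\gamma\,\delta_j\qquad\text{for all }j\ge1.
\end{equation}
The choice $v\equiv1$ gives the exponential bound, because the Euclidean distance on the bounded domain $D$ is at most a multiple of $d$.

Finally, let $u_0=v_0$. The map $b\mapsto(u_0+b)/2$ is holomorphic from $D$ to $D$, so it does not increase $d$. Hence $\delta_1\le\gamma\delta_2\le\gamma^2\delta_1$. Thus $\delta_1=0$, and $u=v$ by \eqref{contr}.
\end{proof}

We say that a kink is \emph{normalized} if \eqref{sign} holds with $k=0$ and $\Re u_0\ge0$. Every kink has exactly one normalized shift. If $u$ is normalized, then $(u_n)_{n\ge0}$ and $(-u_{-n-1})_{n\ge0}$ are tails. In particular, kinks belong to $X$ and reach their limits exponentially fast.

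\begin{lemma}\label{lem:kinks}
The following statements hold.
\begin{itemize}
\item[(i)] Two kinks with the same $\kappa$ that agree at one index coincide.
\item[(ii)] Every kink has a neighborhood in $X$ in which each solution of \eqref{rec}, for any $\kappa$, is a kink.
\item[(iii)] If $u^j$ is a normalized kink for $\kappa^j$, and $\kappa^j\to\kappa$ in $[\kappa_0,+\infty)$, then a subsequence of $u^j$ converges in $X$ to a kink for $\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $u_n=v_n$. Using the symmetry $u_j\mapsto-u_{-j}$, we may suppose that $\Re u_n\ge0$. Then $(u_{n+j})_{j\ge0}$ and $(v_{n+j})_{j\ge0}$ are tails, and they coincide by Lemma~\ref{lem:tail}. The recurrence gives $u=v$.

(ii) The values of a kink lie in a compact subset of $\Omega$, and $|\Re u_n|$ is bounded away from zero for $n\ne k$. So nearby sequences take values in $\Omega$ and satisfy \eqref{sign} with the same $k$.

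(iii) A subsequence converges pointwise to a solution $u:\Z\to\overline\Omega$. By Lemma~\ref{lem:tail} the convergence is uniform, $u_n\in K$ for $n\ge1$, and $-u_n\in K$ for $n\le-2$. By \eqref{mid} and \eqref{bdry}, $u$ takes values in $\Omega$.

We also have $\Re u_{-1}\le0\le\Re u_0$. These two numbers cannot both vanish, since otherwise \eqref{mid} at $n=0$ would give $\Re u_1=0$. Hence \eqref{sign} holds with $k=0$ or with $k=-1$.
\end{proof}

\section{Counting the kinks, and proof of Theorem~\ref{thm:lattice}}\label{sec:count}

Near a kink, the map
\[
G(\kappa,u):=\big(-\Delta u_n+\kappa W'(u_n)\big)_{n\in\Z}
\]
is holomorphic from $\C\times X$ to $c_0$, and its derivative in $u$ is $L$. Since $W''(u_n)\to W''(1)>0$, the operator $L$ is a compact perturbation of the invertible operator $-\Delta+\kappa W''(1)$. So it is Fredholm of index zero, both on $c_0$ and on $\ell^2$. Its kernel in $c_0$ has dimension at most one, because the Wronskian of two null sequences is constant and tends to zero.

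For a real kink, $L$ is self-adjoint on $\ell^2$ and has finite Morse index. If the kink is also nondegenerate, $L$ is invertible. Its Morse index is then unchanged by self-adjoint perturbations of small norm.

The next lemma says that a degenerate kink must split.

\begin{lemma}\label{lem:local}
Let $u$ be a kink for $\kappa_*\ge\kappa_0$.
\begin{itemize}
\item[(i)] Suppose that $u$ is nondegenerate. Then it has a neighborhood in $X$ containing exactly one kink for each $\kappa\ge\kappa_0$ close to $\kappa_*$. This kink is nondegenerate and depends continuously on $\kappa$.
\item[(ii)] Suppose that $u$ is degenerate. Let $\kappa^j\to\kappa_*$ in $[\kappa_0,+\infty)$, and assume that all kinks for $\kappa^j$ are nondegenerate. Then, for large $j$, there are kinks $u^j\neq\tilde u^j$ for $\kappa^j$ such that $u^j\to u$ and $\tilde u^j\to u$ in $X$.
\end{itemize}
\end{lemma}

\begin{proof}
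Part (i) follows from the implicit function theorem and Lemma~\ref{lem:kinks}(ii). We prove (ii).

\smallskip
\textbf{Step 1: reduction to one variable.} Choose $\ell\in c_0^*$ that does not vanish on $\ker L$, and $\chi\in c_0$ outside the range of $L$. The map $(v,\mu)\mapsto(Lv-\mu\chi,\ell(v))$ is an isomorphism of $c_0\times\C$. By the implicit function theorem, for $(\kappa,\xi)$ close to $(\kappa_*,0)$ the system
\begin{equation}\label{LS}
G(\kappa,u+v)=\mu\chi,\qquad\ell(v)=\xi
\end{equation}
has a unique small solution $v=v(\kappa,\xi)$, $\mu=\Phi(\kappa,\xi)$. It is holomorphic in $(\kappa,\xi)$. For real $\kappa\ge\kappa_0$, the kinks close to $u$ correspond bijectively to the small zeros of $\Phi(\kappa,\cdot)$.

Differentiating \eqref{LS}, we get
\[
D_uG(\kappa,u+v)\,\partial_\xi v=(\partial_\xi\Phi)\,\chi,\qquad\ell(\partial_\xi v)=1.
\]
It follows that a multiple zero of $\Phi(\kappa,\cdot)$ gives a degenerate kink. Also, $\partial_\xi\Phi(\kappa_*,0)=0$, because $\chi$ is not in the range of $L$.

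\smallskip
\textbf{Step 2: $\Phi(\kappa_*,\cdot)$ does not vanish identically.} It suffices to show that every kink for $\kappa_*$ is isolated. Suppose that the set $\mathcal N$ of non-isolated kinks for $\kappa_*$ is not empty. It is shift invariant and closed in the set of kinks. By Lemma~\ref{lem:kinks}(iii), the continuous and shift invariant quantity $\sup_n|y_n^2-1|$ attains its maximum over $\mathcal N$ at some $y$. Since $y\in X$, the supremum is attained at some index $n$.

By (i), $y$ is degenerate, so Step~1 applies to it. The corresponding function $\Phi(\kappa_*,\cdot)$ has zeros accumulating at $0$, and hence vanishes identically. We obtain an injective holomorphic family of kinks $\xi\mapsto y(\xi)$ with $y(0)=y$, all of which belong to $\mathcal N$. By the maximum modulus principle $y_n(\xi)^2-1$ is constant, and so is $y_n(\xi)$. This contradicts Lemma~\ref{lem:kinks}(i).

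\smallskip
\textbf{Step 3: conclusion.} By Steps~1 and~2, $\Phi(\kappa_*,\cdot)$ has a zero of finite order $p\ge2$ at the origin. By Hurwitz's theorem, for large $j$ the function $\Phi(\kappa^j,\cdot)$ has $p$ zeros, counted with multiplicity, that tend to $0$. They are simple, because the kinks for $\kappa^j$ are nondegenerate. Two of them give $u^j$ and $\tilde u^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Let $P$ be the set of $\kappa\ge\kappa_0$ with the following property: up to shifts there are exactly two kinks $w^\kappa$ and $z^\kappa$, they are real and nondegenerate, they satisfy \eqref{sym}, and their Morse indices are $1$ and $0$. We shall prove that $P=[\kappa_0,+\infty)$.

We start with a remark on arbitrary real kinks $w,z$ satisfying \eqref{sym}. From \eqref{sign} we see that $w_n$ has the sign of $n$, and that $z_n$ has the sign of $n+\frac12$. So both are normalized, and only $w$ has a zero entry. Consequently,
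\begin{equation}\label{distinct}
\text{the shifts of $w$ and the shifts of $z$ are pairwise distinct.}
\end{equation}

\textbf{Step 1: $P$ contains all large $\kappa$.} Let $\sigma^w_n:=\sgn n$ and $\sigma^z_n:=\sgn(n+\frac12)$. Both sequences solve $-\varepsilon\Delta u+W'(u)=0$ for $\varepsilon=0$. The linearizations there are invertible diagonal operators, with one negative entry and with none, respectively.

For small $\varepsilon=1/\kappa$, the implicit function theorem gives solutions $w^\kappa,z^\kappa\in X$ close to $\sigma^w,\sigma^z$. They are nondegenerate kinks. By local uniqueness they are real and satisfy \eqref{sym}, and their Morse indices are $1$ and $0$.

Now let $u$ be any normalized kink for a large $\kappa$, and let $a_n:=\Re u_n$. By \eqref{near}, $u_n\in B_{\sigma_n}$ for some $\sigma_n\in\{-1,0,1\}$. By \eqref{flip},
\[
\sigma_n=0\quad\Longrightarrow\quad\sgn(a_{n-1}+a_{n+1})=-\sgn a_n.
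\]
This excludes $\sigma_n=0$ for $n\ge1$ and for $n\le-2$. So $\sigma_n=\sgn n$ for these $n$, while $\sigma_{-1}\in\{-1,0\}$ and $\sigma_0\in\{0,1\}$. The case $\sigma_{-1}=\sigma_0=0$ is excluded too, because it gives $a_{-1}+a_1\ge\frac12$ and $a_0\ge0$. Hence $\sigma$ is $\sigma^z$ or a shift of $\sigma^w$.

If two kinks $u,v$ have the same $\sigma$, then \eqref{rec} and \eqref{quot} give
\[
\frac\kappa2\min\{W''(1),|W''(0)|\}\,\|u-v\|_\infty\le\|\Delta(u-v)\|_\infty\le4\|u-v\|_\infty,
\]
so $u=v$ for large $\kappa$. Thus every kink is a shift of $w^\kappa$ or of $z^\kappa$.

\smallskip
\textbf{Step 2: $P$ is open in $[\kappa_0,+\infty)$.} Let $\kappa_*\in P$. By Lemma~\ref{lem:local}(i), $w^{\kappa_*}$ and $z^{\kappa_*}$ continue to nondegenerate kinks for nearby $\kappa$. By local uniqueness these are real and satisfy \eqref{sym}. Their Morse indices do not change.

Suppose that, along a sequence $\kappa^j\to\kappa_*$, there are normalized kinks that are not shifts of these continuations. By Lemma~\ref{lem:kinks}(iii), a subsequence converges to a shift of $w^{\kappa_*}$ or $z^{\kappa_*}$. This contradicts the uniqueness in Lemma~\ref{lem:local}(i). So $P$ is open. The argument also shows that $w^\kappa$ and $z^\kappa$ are continuous on $P$.

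\smallskip
\textbf{Step 3: $P$ is closed.} Let $\kappa^j\in P$ and $\kappa^j\to\kappa_*$. By Lemma~\ref{lem:kinks}(iii), we may suppose that $w^{\kappa^j}\to w$ and $z^{\kappa^j}\to z$ in $X$. The limits are real kinks for $\kappa_*$ and satisfy \eqref{sym}, so \eqref{distinct} holds for them.

Let $u$ be any kink for $\kappa_*$. In either case of Lemma~\ref{lem:local}, $u$ is the limit in $X$ of kinks $u^j$ for $\kappa^j$. Each $u^j$ is a shift of $w^{\kappa^j}$ or of $z^{\kappa^j}$. The amounts of these shifts are bounded, since by uniform convergence the sign change of $u^j$ stays in a bounded set of indices. Along a subsequence, $u^j$ is therefore a fixed shift of $w^{\kappa^j}$, or a fixed shift of $z^{\kappa^j}$. Hence $u$ is the same shift of $w$ or of $z$.

If $u$ were degenerate, we could apply this argument to both sequences $u^j\ne\tilde u^j$ of Lemma~\ref{lem:local}(ii), along a common subsequence. We would find that $u$ equals two different members of the family in \eqref{distinct}, which is impossible.

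So $w$ and $z$ are the only kinks up to shifts, and they are nondegenerate. Their Morse indices agree with those of $w^{\kappa^j}$ and $z^{\kappa^j}$ for large $j$. Thus $\kappa_*\in P$. By connectedness, $P=[\kappa_0,+\infty)$.

\smallskip
\textbf{Step 4: proof of \eqref{order}.} By Lemma~\ref{lem:kinks}(i) and \eqref{distinct}, no entry of $w^\kappa$ equals an entry of $z^\kappa$. Since both depend continuously on $\kappa$, it suffices to prove $w_n\le z_n\le w_{n+1}$ for one large $\kappa$. By \eqref{sym}, we may restrict to $n\ge0$.

For large $\kappa$ we have $w_n\in B_1$ for $n\ge1$, and $z_n\in B_1$ for $n\ge0$. The difference $e_n:=z_n-w_n$ satisfies $e_0>0$ and $e_n\to0$. By \eqref{quot}, $\Delta e_n=\kappa q_ne_n$ with $q_n>0$ for $n\ge1$. So $e$ cannot have a negative minimum in $\{n\ge1\}$, and $e_n\ge0$ for $n\ge0$. The same argument applies to $w_{n+1}-z_n$, which is positive at $n=-1$ and solves such an equation for $n\ge0$.

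This proves the two middle inequalities in \eqref{order}. The outer ones follow, since $w$ is then strictly increasing with limits $\pm1$.

\smallskip
\textbf{Step 5: the energies.} Let $\kappa=r^2$. Both energies are finite, by Lemma~\ref{lem:tail}. By Lemma~\ref{lem:M}, $\cM$ is not empty, and each of its elements is a nondecreasing solution of \eqref{rec}, hence a kink.

Since $w$ has Morse index one, there is a finitely supported real $\phi$ with $\langle L\phi,\phi\rangle<0$. Then
\[
E(w+t\phi)=E(w)+\frac{t^2}{2r^2}\langle L\phi,\phi\rangle+o(t^2)<E(w)
\]
for small $t\neq0$. Therefore
\begin{equation}\label{Mz}
\cM\text{ is the set of shifts of }z,
\end{equation}
and $m=E(z)<E(w)$.
\end{proof}

\section{Consequences, and proofs of Theorems~\ref{thm:main} and~\ref{thm:EL} and Corollary~\ref{cor:std}}\label{sec:cons}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{Mz} and Theorem~\ref{thm:char}, the minimal heteroclinic connections are exactly the translates of $U_z$. This function is odd by \eqref{sym}, and $z$ is strictly increasing by \eqref{order}. The last claim follows from Proposition~\ref{examples}, which is proved in Section~\ref{sec:ex}.
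\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EL}]
Each $V_\theta$ is nondecreasing by \eqref{order}, and it satisfies \eqref{lim} and \eqref{EL}. Its energy is given by the equality case of the first inequality in \eqref{slice}, and it increases strictly with $\theta$ since $E(w)>E(z)$.

Conversely, let $u$ be a nondecreasing solution. There is a set $Y$ of full measure, invariant under translation by $2r$, such that $u[x]$ is a kink for each $x\in Y$. Define a strictly increasing sequence by $t_{2n}:=w_n$ and $t_{2n+1}:=z_n$. By Theorem~\ref{thm:lattice}, $u(x)=t_{k(x)}$ on $Y$, where $k$ is nondecreasing and $k(x+2r)=k(x)+2$.

Let $x_j:=\inf\{x\in Y:k(x)\ge j\}$. Then $x_j\le x_{j+1}$ and $x_{j+2}=x_j+2r$, and $u=t_j$ a.e.\ in $(x_j,x_{j+1})$. Hence $u=V_\theta(\cdot-x_0)$ with $\theta=(x_1-x_0)/(2r)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:std}]
Orbits correspond to solutions of $\Delta\varphi_n=\lambda\sin\varphi_n$, with $p_n=\varphi_n-\varphi_{n-1}$. Setting $\varphi_n=\pi(1+u_n)$ gives \eqref{rec} for the pendulum potential, with $\kappa=r^2=\lambda/\pi$. The count then follows from Proposition~\ref{examples} and Theorem~\ref{thm:lattice}.

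A nonzero vector tangent to both invariant manifolds would generate a nonzero solution of $L\phi=0$ that tends to zero at both ends. Nondegeneracy excludes this.
\end{proof}

\section{Examples, and proofs of Propositions~\ref{examples} and~\ref{counter}}\label{sec:ex}

\begin{proof}[Proof of Proposition~\ref{examples}]
For the Allen--Cahn potential, $W'(\zeta)=\zeta^3-\zeta$ and $W''(is)=-1-3s^2$. Let $\Omega$ be the disc centered at $0$ of radius $R$, with $R^2>1+4/r^2$. On $\partial\Omega$ we have $\frac{r^2}2|W'|\ge\frac{r^2}2(R^3-R)>2R$, which gives (A3). Conditions (A1) and (A2) are clear.

The pendulum potential is $W_\pi$, so it remains to treat $W=\sum b_jW_{a_j}$. For $a\in(0,\pi]$ and $t\in(0,\pi/a]$, the derivative
\[
W_a'(t)=at\Big(\frac{\sin a}a-\frac{\sin(at)}{at}\Big)
\]
has the sign of $t-1$. Also $W_a(1)=0$, and $W_a(t)\ge W_a(\pi/a)$ for $t\ge\pi/a$. As $W_a$ is even, \eqref{W} holds. Condition (A2) follows from $W_a''(is)=\sin a-a\cosh(as)<0$.

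Choose $\beta\in(\pi/a_1,2\pi/a_N)$, so that $\beta>1$, and let $\Omega:=\{|\Re\zeta|<\beta,\ |\Im\zeta|<T\}$. Since $\sin(a_j\beta)<0$, we have
\begin{equation}\label{vert}
\Re W_{a_j}'(\beta+is)=\beta\sin a_j-\sin(a_j\beta)\cosh(a_js)>0.
\end{equation}
This and the oddness of $W'$ give (A3) on the vertical sides. On the horizontal sides, as $T\to+\infty$ we have, uniformly,
\begin{equation}\label{hor}
|\sin(a_N\zeta)|\ge\sinh(a_NT),\qquad W'(\zeta)=-b_N\sin(a_N\zeta)+o(e^{a_NT}).
\end{equation}
For large $T$ this gives $\frac{r^2}2|W'|>\operatorname{diam}\Omega$ there, and (A3) is proved.

By \eqref{vert} and \eqref{hor}, for large $T$ no convex combination of $W'(\zeta)$ and $-b_N\sin(a_N\zeta)$ vanishes on $\partial\Omega$. The second function has exactly three zeros in $\Omega$, counted with multiplicity, because $\pi<a_N\beta<2\pi$. So the same is true of $W'$. Since $W'$ vanishes at $-1,0,1$, condition (A1) follows.
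\end{proof}

\begin{proof}[Proof of Proposition~\ref{counter}]
Let $\tau:=\tanh(2r)$ and $g(t):=(t+\tau)/(1+\tau t)$. Then $g$ is an increasing bijection of $[-1,1]$, and $g(\tanh s)=\tanh(s+2r)$. Fix $t_0\in(1,1/\tau)$. Define $W$ on $[-t_0,t_0]$ by $W(1)=0$ and
\[
r^2W'(t):=g(t)+g^{-1}(t)-2t=\frac{2\tau^2\,t\,(t^2-1)}{1-\tau^2t^2}.
\]
Extend it to an even $C^1$ function, strictly increasing on $(1,+\infty)$. This potential satisfies the assumptions of \cite{CDNV}. It also satisfies (A1) and (A2) if $\Omega$ is a thin convex neighborhood of $[-1,1]$.

Let $S$ be a primitive of $t-g^{-1}(t)$. For $a,b\in[-1,1]$, set
\[
Q(a,b):=\tfrac12(b-a)^2+r^2W(a)-S(b)+S(a).
\]
Then $\partial_aQ=g(a)-b$, $\partial_bQ=g^{-1}(b)-a$ and $Q(1,1)=0$. So $Q$ vanishes on the graph of $g$, and
\[
Q(a,b)=\int_{g(a)}^b\big(g^{-1}(t)-a\big)\,dt\ge0.
\]
For competitors with values in $[-1,1]$, we have
\[
r^2E(y)=S(1)-S(-1)+\sum_{n\in\Z}Q(y_n,y_{n+1}).
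\]
In view of Lemma~\ref{lem:M}, all the sequences $(\tanh(s+2rn))_n$, $s\in\R$, therefore belong to $\cM$. The functions in the statement then satisfy condition (iii) of Theorem~\ref{thm:char}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ang} S.~B. Angenent, \emph{The periodic orbits of an area preserving twist map}, Comm. Math. Phys. \textbf{115} (1988), 353--374.

\bibitem{AA} S. Aubry and G. Abramovici, \emph{Chaotic trajectories in the standard map. The concept of anti-integrability}, Phys. D \textbf{43} (1990), 199--219.

\bibitem{BGM} I. Baldom\'a, D. Gil-Rams and P. Mart\'in, \emph{Splitting of separatrices in generalized standard maps}, arXiv:2611.19842 (2026).

\bibitem{Ban} V. Bangert, \emph{Mather sets for twist maps and geodesics on tori}, Dynamics Reported \textbf{1} (1988), 1--56.

\bibitem{CDNV} A. Cesaroni, S. Dipierro, M. Novaga and E. Valdinoci, \emph{Heteroclinic connections and Dirichlet problems for a nonlocal functional of oscillation type}, arXiv:1811.07621 (2018).

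\bibitem{DH} A. Douady and J.~H. Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 287--343.

\bibitem{Gel} V.~G. Gelfreich, \emph{A proof of the exponentially small transversality of the separatrices for the standard map}, Comm. Math. Phys. \textbf{201} (1999), 155--216.

\bibitem{HO} J.~H. Hubbard and R.~W. Oberste-Vorth, \emph{H\'enon mappings in the complex domain II: projective and inductive limits of polynomials}, in: Real and Complex Dynamical Systems, Kluwer, 1995, 89--132.

\bibitem{HPS} H.~J. Hupkes, D. Pelinovsky and B. Sandstede, \emph{Propagation failure in the discrete Nagumo equation}, Proc. Amer. Math. Soc. \textbf{139} (2011), 3537--3551.

\bibitem{Laz} V.~F. Lazutkin, \emph{Splitting of separatrices for the Chirikov standard map}, J. Math. Sci. \textbf{128} (2005), 2687--2705 (original manuscript of 1984).

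\bibitem{McM} E.~M. McMillan, \emph{A problem in the stability of periodic systems}, in: Topics in Modern Physics, Colorado Associated University Press, 1971, 219--244.

\bibitem{PKA} R. Parker, P.~G. Kevrekidis and A. Aceves, \emph{Stationary multi-kinks in the discrete sine-Gordon equation}, arXiv:2106.07063 (2021).

\bibitem{QX} W.-X. Qin and X. Xiao, \emph{Homoclinic orbits and localized solutions in discrete nonlinear Schr\"odinger equation}, Nonlinearity \textbf{20} (2007), 2305--2317.

\bibitem{Ush} S. Ushiki, \emph{Sur les liaisons-cols des syst\`emes dynamiques analytiques}, C. R. Acad. Sci. Paris S\'er. A \textbf{291} (1980), 447--449.

\end{thebibliography}

\end{document}
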